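# Linear Stochastic Models of Moment Closures to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

Eyink showed that the Rayleigh-Ritz effective action of a "Markovian" moment closure has an Onsager-Machlup quadratic part. A linear Langevin equation therefore reproduces its 2-time correlations, provided that one noise matrix is nonnegative. We solve the corresponding problem for correlations of *all* orders, for any analytic closure with finitely many moments, stationary or not. The correlations belong to a random process if and only if the *Ansatz* has the covariance function of an exponential family and an explicit sequence of noise matrices, beginning with Eyink's, is nonnegative. The process is then unique and solves a linear Langevin equation *backward in time*, with state-dependent diffusion and jumps. We also obtain the full action in closed form, with a criterion for its convexity. For polynomial maximum-entropy closures, realizability to all orders forces the dynamics to be linear. For Gaussian closures of deterministic quadratic systems, the negative eigenvalues of the noise matrix bound the true error of the closure.

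## 1 Introduction

We study a dynamical system in $\mathbb R^p$ with random initial data and, possibly, white-noise forcing:

$$dx=U(x,t)\,dt+\sqrt{2K(x,t)}\,dw,\qquad L=U\cdot\nabla+K:\nabla\nabla. \tag{1.1}$$

The deterministic case is $K=0$. A moment closure selects functions $\hat\psi=(\hat\psi_1,\dots,\hat\psi_n)$ and a PDF *Ansatz* $P(x;m,t)$, labelled by the means $m$ that it assigns to them. The *Ansatz* is called Markovian because it involves no earlier values of $m$. It supplies a vector field and a covariance matrix,

$$V(m,t)=\langle\hat V\rangle_{m,t},\qquad C(m,t)=\langle\hat\psi\hat\psi^\top\rangle_{m,t}-mm^\top,$$

where $\hat V=(\partial_t+L)\hat\psi$. The predicted mean history solves $\dot m_*=V(m_*,t)$. A star will denote evaluation along it, and $A=\partial V/\partial m$.

The Rayleigh-Ritz method [2] turns these data into an effective action $\Gamma_*[\psi]$, and so into predictions for every multi-time correlation of $\hat\psi$. Eyink [1] found that the quadratic part of $\Gamma_*$ is the Onsager-Machlup action [3] of the equation $\delta\dot\psi=A_*\delta\psi+q$, where $q$ is a white noise with covariance

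$$2Q_*=\dot C_*-A_*C_*-C_*A_*^\top. \tag{1.2}$$

When $Q_*\ge0$, this Gaussian model has the predicted 2-time correlations. It misses all the higher cumulants, which are the main reason to prefer the full method to a linear model fitted to data [9].

Eyink later expressed the higher cumulants as response functions of the closure [4], and proposed the full action as a cost function for estimation [5]. Positivity and convexity were examined for particular closures in [6,7]. A related variational theory of correlations is due to Balian and Vénéroni [8]. To our knowledge, no general criterion has been given for the higher correlations to belong to any random process.

We give such a criterion here. Our main result, Theorem 2, states that *the Rayleigh-Ritz correlations of all orders are realizable exactly when $C$ is the covariance function of an exponential family and a sequence of matrices $Q^{(1)}=Q_*,Q^{(2)},\dots$ is nonnegative. They are then all reproduced by a single linear Langevin equation, run backward in time.* The reason is that, in suitable coordinates, the full action has a Hamiltonian which is exactly affine in $\psi$, however nonlinear the closure may be.

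Several ingredients come from elsewhere. The reversed model is an *affine process*, in the sense of Duffie, Filipović and Schachermayer [11,12]. We cannot use their existence theory, since our state space is an arbitrary closed set that may change with time. We use instead the superposition principle of Röckner, Xie and Zhang [18]. The link between conserved exponential families, Laplace transforms and infinite divisibility appears in the work of Runggaldier and Spizzichino on discrete-time filters [13]. It is also known that the state space can severely restrict an affine process [14]. Positivity constraints on infinitesimal moments go back to Pawula [15], and have recently been applied to noise vertices in effective field theory [16]. Linear models with state-dependent noise are used empirically in climate studies [10].

Section 2 derives the action and proves the main theorem. Section 3 gives examples, and Section 4 describes the model in forward time. Sections 5 and 6 relate realizability to the true dynamics for maximum-entropy closures.

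## 2 Rayleigh-Ritz Effective Action to All Orders

*(2.1) The Method and Its Correlators*

Fix a finite interval $[0,t_f]$ and a mean history on it. We assume throughout that:

- $V$ and $C$ extend holomorphically in $m$ to a complex ball of fixed radius about $m_*(t)$;
- $V$ is continuous and $C$ is continuously differentiable in $(m,t)$;
- $C$ is positive definite for real $m$.

The Rayleigh-Ritz action is the stationary value of $\int\alpha\cdot(\dot m-V)\,dt$ under the constraint $m+C\alpha=\psi$ [1]. When the constraint is imposed with a multiplier $h(t)$, the problem is linear in $\alpha$. One obtains the cumulant generating functional [4]

$$W[h]=\int_0^{t_f}h\cdot m\,dt,\qquad \dot m=V(m,t)+C(m,t)h,\qquad m(0)=m_*(0), \tag{2.1}$$

with $\psi=\delta W/\delta h$ and $\Gamma_*[\psi]=\int h\cdot\psi\,dt-W[h]$. By Gronwall's inequality, $W$ is defined when $\|h\|_1=\int|h|\,dt$ is small.

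Let $\Phi_{s,t}$ be the flow of the closure from time $s$ to time $t$. On functions of $m$ define

$$S_{s,t}f=f\circ\Phi_{s,t},\qquad D_i(t)=m_i+\sum_l C_{il}(m,t)\,\partial_l,\qquad \partial_l=\partial/\partial m_l .$$

Along (2.1),

$$\frac{d}{ds}\Big[e^{\int_0^s h\cdot m}(S_{s,t}f)(m(s))\Big]=e^{\int_0^s h\cdot m}\,\big(h(s)\cdot D(s)\,S_{s,t}f\big)(m(s)).$$

Iterating this identity from $f=1$ gives the Taylor coefficients of $e^W$. These are the predicted correlators. For $t_1<\dots<t_k$ they are

$$\big[D_{i_1}(t_1)S_{t_1,t_2}D_{i_2}(t_2)\cdots S_{t_{k-1},t_k}D_{i_k}(t_k)1\big](m_*(t_1)). \tag{2.2}$$

We call the closure **realizable** if there is a process $\Psi(t)$, continuous in $L^q$ for every finite $q$, such that $\mathbb E\,\Psi_{i_1}(t_1)\cdots\Psi_{i_k}(t_k)$ equals (2.2) for all $k$.

The continuity requirement loses no generality. The correlators of each order are bounded, and those of order two are continuous. Local time-averages of any random field with these correlators are thus Cauchy in $L^2$ and bounded in every $L^q$. They converge to a process of the stated kind.

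It is convenient to concentrate $h$ into consecutive short pulses, of strengths $\theta_1,\dots,\theta_k$, at times $t_1\le\dots\le t_k$. As their widths vanish, $e^{W[h]}$ tends to

$$Z=\big[e^{\theta_1\cdot D(t_1)}S_{t_1,t_2}\cdots S_{t_{k-1},t_k}e^{\theta_k\cdot D(t_k)}1\big](m_*(t_1)). \tag{2.3}$$

Here $(e^{\theta\cdot D(t)}f)(m)=\exp[\int_0^1\theta\cdot m(\sigma)d\sigma]\,f(m(1))$, where $m'(\sigma)=C(m(\sigma),t)\theta$ and $m(0)=m$. The function $Z$ is analytic for small pulses. Its Taylor coefficients are limits of the correlators (2.2) as times merge.

*(2.2) Integrability and the Exact Form of the Action*

We call the *Ansatz* **integrable** if, near the mean history,

$$\sum_l C_{il}\,\partial_lC_{jk}=\sum_l C_{jl}\,\partial_lC_{ik}\qquad\text{for all }i,j,k. \tag{2.4}$$

This is the familiar symmetry of the variance function of an exponential family [17]. Its two sides are equal-time limits of the 3-time cumulant calculated in [4].

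Condition (2.4) says that the vector fields $\sum_lC_{il}\partial_l$ commute. Their joint flow from $m_*(t)$ is a map $\theta\mapsto m$ whose Jacobian is the symmetric matrix $C$, so it is a gradient. There is thus a unique analytic function $F_t$ near $\theta=0$ with

$$F_t(0)=0,\qquad\nabla F_t(0)=m_*(t),\qquad\nabla^2F_t=C(\nabla F_t,t).$$

We call the *Ansatz* **exponential** if its members near $m_*(t)$ are proportional to $e^{\theta\cdot\hat\psi}P(x;m_*(t),t)$. It is then integrable, and $F_t$ is the cumulant generating function of $\hat\psi$.

For any integrable *Ansatz*, put

$$R_t(\theta)=(\nabla^2F_t)^{-1}\big[V(\nabla F_t,t)-\partial_t\nabla F_t\big],\qquad G_t(\theta)=-R_t\cdot\nabla F_t-\partial_tF_t,$$

and define the Hamiltonian

$$\mathcal H_t(y,\theta)=G_t(\theta)+R_t(\theta)\cdot y. \tag{2.5}$$

The functions $F_t,R_t,G_t$ are analytic on a ball $|\theta|<\rho$ independent of $t$, and vanish at $\theta=0$. The Jacobian of $R_t$ at zero is $C_*^{-1}(A_*C_*-\dot C_*)$. Differentiating (2.5) and using (1.2) therefore gives

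$$\nabla_\theta\mathcal H_t(y,0)=-\dot m_*+B(t)(y-m_*),\qquad \nabla^2_\theta\mathcal H_t(m_*,0)=2Q_*, \tag{2.6}$$

where $B=-A_*-2Q_*C_*^{-1}$.

**Theorem 1.** *(i) If $W$ is convex on some ball about $h=0$ in $L^1$, then the Ansatz is integrable.*

*(ii) If the Ansatz is integrable and $Q_*>0$ on $[0,t_f]$, then $W$ is convex on such a ball. On the histories $\psi=\delta W/\delta h$ generated by that ball,*

$$\Gamma_*[\psi]=\max_{|\theta|\le\delta}\big[\theta\cdot\psi(t_f)-F_{t_f}(\theta)\big]+\int_0^{t_f}\max_{|\theta|\le\delta}\big[-\theta\cdot\dot\psi-\mathcal H_t(\psi,\theta)\big]dt \tag{2.7}$$

*for some $\delta>0$. The right side is convex and nonnegative, and vanishes only at $m_*$.*

It was argued in [1] that $Q_*>0$ ensures convexity close to the mean. For sources small in $L^1$, part (i) shows that a second condition is needed, which concerns the *Ansatz* alone.

*Proof of (i).* As a limit of convex functions, $\log Z$ is convex in the pulse strengths. Take four pulses at one time $t$. Since $C_*$ is invertible, the first can carry $m_*(t)$ to any nearby point $m$. Hence

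$$\omega(\xi,\eta,\zeta)=\log\big[e^{\xi\cdot D}e^{\eta\cdot D}e^{\zeta\cdot D}1\big](m)$$

is convex near zero.

Now $\omega(\xi,-\xi,\zeta)$ does not depend on $\xi$. The nonnegative Hessian at $(0,0,\zeta)$ therefore annihilates every vector $(v,-v,0)$. At that point $\partial_{\xi_i}\partial_{\eta_j}\omega=\partial_{\xi_i}\partial_{\xi_j}\omega$, which is symmetric in $i,j$. This means that $[D_i,D_j]e^{\zeta\cdot D}1=0$. Differentiation in $\zeta_k$ at zero gives $[D_i,D_j]m_k=0$, which is (2.4).

*Proof of (ii).* The substitution $m=\nabla F_t(\theta)$ converts (2.1) into

$$\dot\theta=R_t(\theta)+h,\quad\theta(0)=0,\qquad W[h]=F_{t_f}(\theta(t_f))+\int_0^{t_f}G_t(\theta)\,dt. \tag{2.8}$$

Let $h'$ be another small source, with path $\theta'$. For any absolutely continuous $\psi$, integration by parts gives

$$\int h'\cdot\psi\,dt-W[h']=\theta'(t_f)\cdot\psi(t_f)-F_{t_f}(\theta'(t_f))+\int\big[-\theta'\cdot\dot\psi-\mathcal H_t(\psi,\theta')\big]dt. \tag{2.9}$$

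Choose $\psi$ to solve the linear equation

$$-\dot\psi=\nabla_\theta\mathcal H_t(\psi,\theta(t)),\qquad\psi(t_f)=\nabla F_{t_f}(\theta(t_f)).$$

Then (2.9) is stationary at $\theta'=\theta$, so $\psi=\delta W/\delta h$.

By (2.6) and compactness, there is a $\delta>0$ such that $F_{t_f}$ and $\mathcal H_t(y,\cdot)$ are convex on $|\theta|\le\delta$ whenever $|y-m_*(t)|\le\delta$. For sufficiently small sources, $\theta$, $\theta'$ and $\psi-m_*$ obey these bounds. The stationary point is then a pointwise maximum. This proves (2.7). It also proves $W[h']\ge W[h]+\int(h'-h)\cdot\psi\,dt$, so $W$ is convex.

Each maximum in (2.7) is taken over affine functions of $(\psi,\dot\psi)$, one of which is zero. It is therefore convex and nonnegative. The total vanishes only if $\theta=0$ is a critical point in both terms. That requires $\psi(t_f)=m_*(t_f)$ and $-\dot\psi=\nabla_\theta\mathcal H_t(\psi,0)$, whose only solution is $m_*$. ∎

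To quadratic order in $\delta\psi=\psi-m_*$, the integrand of (2.7) is

$$\tfrac14(\delta\dot\psi-A_*\delta\psi)^\top Q_*^{-1}(\delta\dot\psi-A_*\delta\psi)-\tfrac12\frac d{dt}\big(\delta\psi^\top C_*^{-1}\delta\psi\big).$$

We recover the action of [1], together with the Gaussian weight of the initial fluctuation.

The pulse formula also simplifies. Let $\Theta_{s,t}$ be the flow of $\dot\theta=R_t(\theta)$, and put $g_{s,t}(\theta)=\int_s^tG_{t'}(\Theta_{s,t'}(\theta))\,dt'$. A pulse translates $\theta$ and adds the resulting change of $F_t$ to $\log Z$. Between pulses, $dF_t(\theta(t))/dt=-G_t$. For any integrable *Ansatz*, therefore,

$$\log Z=F_{t_k}(\eta_k)+\sum_{j<k}g_{t_j,t_{j+1}}(\eta_j),\qquad\eta_1=\theta_1,\quad\eta_{j+1}=\Theta_{t_j,t_{j+1}}(\eta_j)+\theta_{j+1}. \tag{2.10}$$

*(2.3) The Noise Matrices and the Linear Model*

Suppose that the *Ansatz* is integrable and that there are probability measures $\mu_t$ with

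$$e^{F_t(\theta)}=\int e^{\theta\cdot y}\mu_t(dy)\qquad\text{for small }\theta,\quad0\le t\le t_f. \tag{2.11}$$

Both properties are automatic for an exponential *Ansatz*. On real polynomials $f(y,z)$ with $f(y,0)=0$, define the quadratic form

$$\mathcal Q_t[f]=\frac12\int\mu_t(dy)\,\Big[f(y,\partial_\theta)^2\,\mathcal H_t(y,\theta)\Big]_{\theta=0}. \tag{2.12}$$

Let $Q^{(N)}(t)$ be its matrix on polynomials of degree at most $N$. Each entry is calculated from finitely many derivatives of $V$ and $C$ on the mean history. By (2.6), $Q^{(1)}=Q_*$.

**Theorem 2.** *The following are equivalent.*

*(a) The closure is realizable.*

*(b) Conditions (2.4) and (2.11) hold, and $Q^{(N)}(t)\ge0$ for all $N$ and all $0<t\le t_f$.*

*(c) Conditions (2.4) and (2.11) hold, and for all $0<t\le t_f$ and $y\in\operatorname{supp}\mu_t$ there are a vector $b$, a matrix $a\ge0$ and a positive measure $\nu$ on $\mathbb R^n\setminus\{0\}$ such that, for small $\theta$,*

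$$\mathcal H_t(y,\theta)=b\cdot\theta+\tfrac12\theta^\top a\theta+\int\big(e^{\theta\cdot z}-1-\theta\cdot z\big)\nu(dz). \tag{2.13}$$

*In that case the realizing process is unique in law and Markov. For $s\le t$ and small $\theta$,*

$$\mathbb E\big[e^{\theta\cdot\Psi(s)}\,\big|\,\Psi(t'),\,t'\ge t\big]=\exp\big[\Theta_{s,t}(\theta)\cdot\Psi(t)+g_{s,t}(\theta)\big]. \tag{2.14}$$

*A version of the reversed fluctuation $\delta Y(\sigma)=(\Psi-m_*)(t_f-\sigma)$ solves the linear Langevin equation*

$$d\,\delta Y=B(t_f-\sigma)\,\delta Y\,d\sigma+dM, \tag{2.15}$$

*where $M$ is a square-integrable martingale with diffusion matrix $a$ and jump intensity $\nu$, evaluated at the current time and state.*

The infinitesimal cumulants of $M$ are $\partial_\theta^\alpha\mathcal H_t(y,0)$ for $|\alpha|\ge2$, and all are affine in the state. No condition is needed at the boundary of the state space, and $Q_*$ may be degenerate.

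*(2.4) Proof of the Main Theorem*

We use three standard facts about a finite positive measure whose Laplace transform is finite near zero. The transform near zero determines the measure. Polynomials are dense in its $L^2$ space. The transform converges along each real ray up to its first singularity. By the last fact, (2.11) and (2.13) extend from small $\theta$ to all real $|\theta|<\rho$.

We also use two published theorems.

*Nussbaum's theorem* [19]. Let $s_\alpha$ be real numbers indexed by multi-indices. Suppose that the matrix $(s_{\alpha+\beta})$ is nonnegative and that $\sum_k s_{2ke_i}^{-1/(2k)}=\infty$ for each coordinate $i$. Then the $s_\alpha$ are the moments of a unique positive measure.

*The superposition principle* (a special case of the main theorem of [18]). Let $b,a,\nu$ be Borel in time and position, with $a\ge0$, $\nu\ge0$ and

$$|b|+|a|+\int|z|^2\nu(dz)\le c(1+|y|). \tag{2.16}$$

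Set

$$\mathcal Af=b\cdot\nabla f+\tfrac12a:\nabla\nabla f+\int\big[f(y+z)-f(y)-z\cdot\nabla f\big]\nu(dz).$$

Let $\pi_\sigma$ be a weakly continuous curve of probability measures such that $\pi_\sigma(f)=\pi_0(f)+\int_0^\sigma\pi_s(\mathcal A_sf)\,ds$ for all $f\in C_c^2$. Then the martingale problem for $\mathcal A$ has a càdlàg solution with marginals $\pi_\sigma$.

*Proof that (a) implies (b).* By $L^q$-continuity, the moments of $\Psi$ at coincident times are also Taylor coefficients of (2.3). Since $Z$ is analytic, $\mathbb E\cosh(\epsilon\Psi_i(t))$ is finite for small $\epsilon$. Hölder's inequality then shows that

$$Z=\mathbb E\exp\sum_j\theta_j\cdot\Psi(t_j)$$

for small pulses. This proves uniqueness in law. It also makes $\log Z$ convex, so the proof of Theorem 1(i) gives (2.4). The case of one pulse gives (2.11).

Put $\Delta=\Psi(t-\tau)-\Psi(t)$. By (2.10),

$$\begin{aligned}\mathbb E\,e^{\eta\cdot\Psi(t)+\theta\cdot\Delta}&=\exp\big[g_{t-\tau,t}(\theta)+F_t(\eta+\Theta_{t-\tau,t}(\theta)-\theta)\big]\\&=e^{F_t(\eta)}+\tau\int e^{\eta\cdot y}\,\mathcal H_t(y,\theta)\,\mu_t(dy)+o(\tau).\end{aligned}$$

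The error is uniform on a complex neighborhood of zero, so we may differentiate. Applying $f(\partial_\eta,\partial_\theta)^2$ at zero gives

$$0\le\mathbb E\,f(\Psi(t),\Delta)^2=2\tau\,\mathcal Q_t[f]+o(\tau).$$

This proves (b). It also shows that a negative eigenvalue of $Q^{(N)}$ is already visible in the correlators of order at most $2N$.

*Proof that (b) implies (c).* For a polynomial $q(z)$ with $q(0)=0$, put

$$\lambda_q(t,y)=q(\partial_\theta)^2\mathcal H_t(y,\theta)\big|_{\theta=0}.$$

This is affine in $y$. The choice $f=u(y)q(z)$ gives $\int u^2\lambda_q\,d\mu_t\ge0$ for every polynomial $u$. Polynomials are dense in $L^2((1+|y|)\mu_t)$. Hence $\lambda_q\ge0$ almost everywhere, and by continuity on all of $\operatorname{supp}\mu_t$.

Fix any $(t,y)$ at which all the $\lambda_q$ are nonnegative, and write $\chi=\mathcal H_t(y,\cdot)$. We follow Schoenberg's classical argument. Call a power series in $(\theta,\theta')$ *positive* if its matrix of coefficients is nonnegative. To any finite order, such a series is a sum of terms $u(\theta)u(\theta')$. Sums and products of positive series are therefore positive.

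The inequalities $\lambda_q\ge0$ say precisely that

$$J(\theta,\theta')=\chi(\theta+\theta')-\chi(\theta)-\chi(\theta')$$

is positive. For every $s>0$, so is $e^{s\chi(\theta+\theta')}=e^{s\chi(\theta)}e^{s\chi(\theta')}e^{sJ}$.

The derivatives of $e^{s\chi}$ at zero thus satisfy the first hypothesis of Nussbaum's theorem. Cauchy's estimates give the second. Hence $e^{s\chi}$ is the Laplace transform of a probability measure for every $s>0$. The measure for $s=1$ is infinitely divisible and has exponential moments. Its Lévy-Khintchine formula ([20], Theorems 8.1 and 25.17) is (2.13).

*Proof that (c) implies (a).* We first check the coefficients. Formula (2.13) gives

$$\lambda_q=\nabla q(0)^\top a\,\nabla q(0)+\int q^2\,d\nu\ge0.$$

Together with the preceding argument, this shows that (2.13) holds exactly on the closed set of $(t,y)$ where all $\lambda_q\ge0$. On this set the matrix measure $a\delta_0+zz^\top\nu(dz)$ has Laplace transform $\nabla^2_\theta\mathcal H_t(y,\theta)$. It is therefore weakly continuous in $(t,y)$, so $a$ and $\nu$ are Borel. Outside the set, put $a=0$ and $\nu=0$. Take $b=\nabla_\theta\mathcal H_t(y,0)$ everywhere. Since $\mathcal H$ is affine in $y$, (2.16) holds.

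Next we show that the $\mu_t$ solve the Kolmogorov equation in reversed time. By the definition of $G_t$,

$$\int e^{\theta\cdot y}\mathcal H_t(y,\theta)\,\mu_t(dy)=(G_t+R_t\cdot\nabla F_t)e^{F_t}=-\partial_te^{F_t}.$$

Thus, for $f=e^{\theta\cdot y}$ with $\theta$ real and small,

$$\mu_s(f)=\mu_t(f)+\int_s^t\mu_{t'}(\mathcal A_{t'}f)\,dt'. \tag{2.17}$$

For complex $\theta$ with $|\operatorname{Re}\theta|\le\rho/2$, we use the bound

$$|e^{\theta\cdot z}-1-\theta\cdot z|\le|\theta|^2|z|^2(1+e^{\operatorname{Re}\theta\cdot z}).$$

The $\nu$-integral of the right side is controlled by $\nabla_\theta^2\mathcal H_t$ at $0$ and at $\operatorname{Re}\theta$. Consequently

$$|\mathcal A_te^{\theta\cdot y}|\le c(1+|\theta|^2)(1+|y|)e^{\operatorname{Re}\theta\cdot y}.$$

Both sides of (2.17) are therefore holomorphic in this tube, and the identity extends to all imaginary $\theta$. Fourier synthesis extends it to $C_c^\infty$, and the bound $|\mathcal Af|\le c(1+|y|)\|f\|_{C^2}$ extends it to $C_c^2$.

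The superposition principle now gives a process $Y(\sigma)$ with marginals $\mu_{t_f-\sigma}$ that solves the martingale problem for $\mathcal A_{t_f-\sigma}$. It is a semimartingale with local characteristics $(b,a,\nu)$ ([21], Theorem II.2.42). Put $\Psi(t)=Y(t_f-t)$. Equation (2.15) follows from (2.6) and (2.16).

It remains to identify the correlations. Fix $s$ and a small $\theta$. For $t=t_f-\sigma\ge s$, put

$$\mathcal E_\sigma=\exp\big[\Theta_{s,t}(\theta)\cdot Y(\sigma)+g_{s,t}(\theta)\big].$$

By Itô's formula its drift is

$$\mathcal E_\sigma\big[\mathcal H_t(Y,\Theta)-R_t(\Theta)\cdot Y-G_t(\Theta)\big]=0.$$

Its predictable quadratic variation is $\int\mathcal E_\sigma^2\,[\mathcal H_t(Y,2\Theta)-2\mathcal H_t(Y,\Theta)]\,d\sigma$. This has finite mean, because the $\mu_t$ have uniformly bounded exponential moments. Hence $\mathcal E$ is a true martingale, which proves (2.14).

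Formula (2.14) determines the conditional law, and so gives the Markov property. Applying it successively at $t_1\le\dots\le t_k$ shows that the joint Laplace transform of the $\Psi(t_j)$ is given by (2.10). The moments of $\Psi$ are therefore (2.2). They are continuous as times merge, so $\Psi$ is continuous in every $L^q$. ∎

## 3 Two Simple Examples

The first example is the 3-mode cascade with Bayly's chi-square *Ansatz*, treated in Section 3 of [1]. The moments are three energies $E_i$ and a transfer $T$. The covariance matrix given there has entries

$$C_{11}=2E_1^2+\tfrac32T^{4/3},\qquad C_{12}=\tfrac12T^{4/3},\qquad C_{i4}=2E_iT+3T^{5/3}\quad(i\le3).$$

They yield

$$\sum_l\big(C_{2l}\,\partial_lC_{11}-C_{1l}\,\partial_lC_{21}\big)=\big(\tfrac23E_1+4E_2\big)T^{4/3}+4T^2,$$

which is positive when $T\neq0$. In [1], a negative eigenvalue of $Q_*$ was found numerically for one choice of parameters. Theorems 1 and 2 show that convexity of $W$ and realizability both fail for *every* choice of parameters that gives nonzero transfer.

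The second example is a noisy oscillator with nonlinear damping. Let $x\in\mathbb R^2$, $\hat E=|x|^2/2$, and

$$dx=\tfrac12(\gamma-\beta\hat E-\epsilon\hat E^2)\,x\,dt+\sqrt{2\kappa}\,dw,\qquad\beta,\kappa>0,\quad\epsilon\ge0.$$

We close on $\hat E$ with a centered isotropic Gaussian *Ansatz*. The energy is then exponentially distributed, and

$$C=m^2,\qquad V=2\kappa+\gamma m-2\beta m^2-6\epsilon m^3,\qquad F_t=-\log(1-m_*\theta).$$

With $u=1/m_*-\theta$, formula (2.5) becomes

$$\mathcal H_t(y,\theta)=u^2V(1/u)\,(y-1/u)-m_*^{-2}V(m_*)\,(y-m_*).$$

Two differentiations give

$$\begin{aligned}\partial_\theta^2\mathcal H_t&=4\kappa y+\frac{4\beta-12\epsilon y}{u^3}+\frac{36\epsilon}{u^4}\\&=4\kappa y+\int_0^\infty z^2e^{\theta z}\,\big[2\beta+6\epsilon(z-y)\big]e^{-z/m_*}\,dz.\end{aligned}$$

By uniqueness of Laplace transforms, the only possible characteristics are

$$a=4\kappa y,\qquad\nu(dz)=\big[2\beta+6\epsilon(z-y)\big]e^{-z/m_*}\,dz\quad(z>0).$$

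For $\epsilon=0$, both are nonnegative on $\operatorname{supp}\mu_t=[0,\infty)$. This nonlinear closure is thus realizable to all orders, from any initial mean $m_*(0)>0$. The reversed model has linear drift, square-root diffusion and exponential jumps. The closure is not exact, since the true energy has continuous paths.

For $\epsilon>0$, the measure $\nu$ has a negative part when $y>\beta/(3\epsilon)$, so the closure is never realizable. Yet $2Q_*=4\kappa m_*+4\beta m_*^3+24\epsilon m_*^4$ is positive, and the action is convex near the mean by Theorem 1.

Moreover, at $\epsilon=0$,

$$2\mathcal Q_t[f]=\int\mu_t(dy)\Big[4\kappa y\,(\partial_zf(y,0))^2+\int f(y,z)^2\,\nu(dz)\Big]>0\qquad(f\ne0).$$

By continuity, any given $Q^{(N)}$ remains positive on $[0,t_f]$ for small $\epsilon>0$. Hence *no fixed finite number of the matrix conditions in Theorem 2 is sufficient.*

## 4 The Forward Equation and the Regression Hypothesis

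The physical derivation in Section 4 of [1] assumes that the mean velocity of the moment variables, given their past, is approximately $V(\hat\psi(t),t)$. For the all-orders model the conditional velocity can be found exactly.

Suppose that the *Ansatz* is exponential, that the closure is realizable, and that $\langle|\hat V|^2\rangle_{m_*(t),t}$ is bounded. Define

$$v(y,t)=\langle\hat V\mid\hat\psi=y\rangle_{m_*(t),t}.$$

*Then $\Psi(t)-\int_0^tv(\Psi(s),s)\,ds$ is a martingale in forward time.*

To prove this, take $\Xi=\exp\sum_j\theta_j\cdot\Psi(t_j)$, with small $\theta_j$ and all $t_j\le s$, and reweight the process by $\Xi/\mathbb E\,\Xi$. By (2.10), the law of $\Psi(t)$ for $t\ge s$ becomes $e^{\theta(t)\cdot y-F_t(\theta(t))}\mu_t(dy)$, where $\dot\theta=R_t(\theta)$. Its mean solves $\dot m=V(m,t)$. Since the *Ansatz* is exponential, $V(m,t)$ is the average of $v$ under this same law. Therefore

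$$\mathbb E\Big[\Xi\Big(\Psi(t)-\Psi(s)-\int_s^tv(\Psi(t'),t')\,dt'\Big)\Big]=0.$$

The variables $\Xi$ span a dense subspace of the square-integrable functions of the past, so the claim follows.

The model thus has a linear drift backward in time, while forward in time it has the nonlinear drift $v$. In the oscillator with $\epsilon=0$, one has $v=2\kappa+\gamma y-\beta y^2$. This is the true drift of the energy, whereas $V(y)$ would double the nonlinear damping.

## 5 Relation to Maximum-Entropy Closures

Let $\mathcal P_d$ denote the polynomials in $x$ of degree at most $d$, where $d\ge2$ is even. The maximum-entropy closure of degree $d$ [22] takes for $\hat\psi$ all monomials of degrees $1$ to $d$, with the *Ansatz* $e^{-\phi}$, $\phi\in\mathcal P_d$. The case $d=2$ is the Gaussian closure with arbitrary mean and covariance.

Write $P_t=e^{-\phi_t}$ for the *Ansatz* on the mean history, and $\langle\cdot\rangle$ for its average. We assume that the degree-$d$ part of $\phi_t$ is positive for $x\neq0$. We also assume that $U$ and $K$ are continuous and polynomially bounded in $x$, uniformly in $t$. The hypotheses of Section 2 then hold.

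**Theorem 3.** *The closure of degree $2$ is realizable if and only if $U$ is affine in $x$ and $K$ is independent of $x$. A closure of degree $d>2$ is realizable if and only if $U$ is affine and $K=0$. In these cases all the predicted correlations are exact for the initial law $P_0$.*

*Proof.* In the listed cases, the exact evolution preserves the *Ansatz*. So does multiplication by $e^{\theta\cdot\hat\psi}$ for small $\theta$, followed by normalization. Hence (2.3) is the exact joint Laplace transform.

Conversely, suppose that $\Psi$ realizes the closure. Its marginals are those of the *Ansatz*. Thus $\Psi(t)=\hat\psi(X(t))$ almost surely, where $X$ consists of the degree-one components.

Fix $t>0$. By (2.14), each conditional moment $\mathbb E[\Delta^\alpha\mid X(t)=x]$ with $\alpha\ne0$ is a polynomial in $x$. Coefficient by coefficient, it equals

$$\tau\,\partial_\theta^\alpha\mathcal H_t(\hat\psi(x),0)+o(\tau). \tag{5.1}$$

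For every polynomial $f(x,z)$ with $f(x,0)=0$, we may therefore define a polynomial

$$\ell[f](x)=\lim_{\tau\downarrow0}\tau^{-1}\,\mathbb E\big[f\big(X(t),X(t-\tau)-X(t)\big)\,\big|\,X(t)=x\big].$$

Factors depending only on $x$ pass through $\ell$. Let $\mathcal I$ be the algebra, without unit, generated by the increments $\hat\psi_i(x+z)-\hat\psi_i(x)$. Since $\mathcal H$ is affine in its first argument, (5.1) shows that $\ell$ maps $\mathcal I$ into $\mathcal P_d$.

Take a vector $e\neq0$, and put $u=e\cdot x$ and $\zeta=e\cdot z$. The identity

$$(u+\zeta)^{k+1}-u^{k+1}=(k+1)u^k\zeta+\sum_{i=2}^{k+1}\binom{k+1}{i}(u^{k+1-i}\zeta)\,\zeta^{i-1}$$

shows by induction that $u^k\zeta\in\mathcal I$ for $0\le k\le d-1$. Applying $\ell$ to $(u^{d-1}\zeta)^j$, we find that $\ell[\zeta^j]$ is zero or has degree at most $d-j(d-1)$.

Thus $\ell[\zeta]$ is affine and $\ell[\zeta^j]=0$ for $j\ge3$. Also $\ell[\zeta^2]$ is constant, and is zero if $d>2$. By polarization, the only nonzero values of $\ell$ on monomials in $z$ are an affine vector $\tilde b=\ell[z]$ and a constant matrix $\tilde a=\ell[zz^\top]$. The latter vanishes if $d>2$.

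We now compare with the true generator. Formula (2.3) gives

$$\mathbb E\big[e^{\theta\cdot\Psi(s)}\Psi(t)\big]=e^{F_s(\theta)}\Phi_{s,t}(\nabla F_s(\theta)).$$

Hence, uniformly for small complex $\theta$,

$$\tau^{-1}\mathbb E\big[e^{\theta\cdot\Psi(t-\tau)}(\Psi(t)-\Psi(t-\tau))\big]\longrightarrow e^{F_t}V(\nabla F_t,t)=\langle e^{\theta\cdot\hat\psi}L\hat\psi\rangle.$$

Compare Taylor coefficients. For every $f\in\mathcal P_d$ and every polynomial $g$,

$$\begin{aligned}\langle g\,Lf\rangle&=\big\langle\ell\big[g(x+z)(f(x)-f(x+z))\big]\big\rangle\\&=-\big\langle g\,\tilde b\cdot\nabla f+\tfrac12g\,\tilde a:\nabla\nabla f+\nabla g\cdot\tilde a\nabla f\big\rangle\\&=\big\langle g\,\big[-(\tilde b+\tilde a\nabla\phi_t)\cdot\nabla f+\tfrac12\tilde a:\nabla\nabla f\big]\big\rangle.\end{aligned}$$

The last step is an integration by parts. Polynomials are dense in $L^2(P_t)$, so linear and quadratic choices of $f$ give

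$$U=-\tilde b-\tilde a\nabla\phi_t,\qquad K=\tilde a/2.$$

If $d=2$, then $\nabla\phi_t$ is affine. If $d>2$, then $\tilde a=0$. The conclusion at $t=0$ follows by continuity. ∎

## 6 The Fluctuation-Dissipation Relation as an Error Estimate

Eyink and Alexander [6] proposed that violations of realizability can detect the failure of a closure. For deterministic polynomial systems we can prove a statement of this kind, using only the matrix (1.2).

Keep the setting of Section 5, with $K=0$. The defect of the *Ansatz* in the Liouville equation is

$$r_t=\big[\partial_tP_t+\nabla\cdot(UP_t)\big]/P_t.$$

This residual is the usual measure of misfit in projection filtering [23] and in Turkington's best-fit closures [24].

**Theorem 4.** *(i) Let $U$ be a polynomial in $x$ of degree at most $d$. Then $Q_*(t)\ge0$ if and only if $r_t=0$, and in that case $Q_*(t)=0$.*

*(ii) Suppose also that $d=2$. Let $\mathcal N(t)$ be the square root of the sum of the squares of the negative eigenvalues of $C_*^{-1}Q_*$. Then $\mathcal N(t)^2=\tfrac34\langle r_t^2\rangle$. If the flow of $U$ is complete, the exact density $P_t^{\rm ex}$ with initial value $P_0$ satisfies*

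$$\|P_t^{\rm ex}-P_t\|_{L^1}\le\frac2{\sqrt3}\int_0^t\mathcal N(s)\,ds. \tag{6.1}$$

Part (i) applies at every degree $d$ to the Lorenz equations and to Galerkin truncations of the deterministic Navier-Stokes equations. For these systems, maximum-entropy closure never produces a Langevin model with nonzero, nonnegative noise covariance.

*Proof.* For any polynomial $f$,

$$\langle r_tf\rangle=\frac d{dt}\langle f\rangle-\langle U\cdot\nabla f\rangle.$$

The closure equations therefore say that $r_t\perp\mathcal P_d$ in $L^2(P_t)$. With $\delta\hat\psi=\hat\psi-m_*$, the same identity gives

$$\dot C_*=\langle r_t\,\delta\hat\psi\,\delta\hat\psi^\top\rangle+\langle\hat V\delta\hat\psi^\top\rangle+\langle\delta\hat\psi\,\hat V^\top\rangle.$$

Differentiating $V$ with respect to $\theta$ shows that $A_*C_*=\langle\hat V\delta\hat\psi^\top\rangle$. So $Q_*$ is the matrix of the bilinear form

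$$Q_*(f,g)=\tfrac12\langle r_tfg\rangle,\qquad f,g\in\mathcal P_d, \tag{6.2}$$

which annihilates constants. In particular, $r_t=0$ implies $Q_*=0$.

Suppose that $Q_*\ge0$, and that $r_t\perp\mathcal P_{d+j-1}$ for some $1\le j\le d-1$. Since $2j\le d+j-1$, we have $Q_*(f,f)=0$ for $f\in\mathcal P_j$. The Cauchy-Schwarz inequality gives $Q_*(f,g)=0$ for all $g\in\mathcal P_d$, so $r_t\perp\mathcal P_{d+j}$. By induction, $r_t\perp\mathcal P_{2d-1}$. But

$$r_t=-\partial_t\phi_t+\nabla\cdot U-U\cdot\nabla\phi_t$$

itself belongs to $\mathcal P_{2d-1}$. Hence $r_t=0$, which proves (i).

For (ii), choose coordinates $\xi$ in which $P_t$ is the standard Gaussian. Then $r_t$ is a combination of Hermite polynomials of degree exactly three. The eigenvalues of $C_*^{-1}Q_*$ are those of (6.2) in an orthonormal basis of Hermite polynomials of degrees one and two.

Both diagonal blocks vanish by parity. The nonzero eigenvalues are therefore plus and minus the nonzero singular values of the off-diagonal block. For $g$ of degree two, Gaussian integration by parts gives $\langle r_t\xi_ig\rangle=\langle g\,\partial_{\xi_i}r_t\rangle$. Since $\partial_{\xi_i}r_t$ has Hermite degree two,

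$$\mathcal N^2=\tfrac14\sum_i\langle(\partial_{\xi_i}r_t)^2\rangle=\tfrac34\langle r_t^2\rangle.$$

Finally, $P_t-P_t^{\rm ex}$ solves the Liouville equation with source $r_tP_t$ and zero initial value. Transport by a complete flow preserves the $L^1$ norm. Duhamel's formula bounds the error by $\int_0^t\langle|r_s|\rangle\,ds$, and (6.1) follows from the Cauchy-Schwarz inequality. ∎

## 7 Conclusions

The Langevin model of [1] is the second-order approximation to a linear model that can reproduce every Rayleigh-Ritz correlation. That model runs backward in time and has noise cumulants affine in the state. It exists whenever any process with those correlations exists, and Theorem 2 gives necessary and sufficient conditions in terms of $V$ and $C$ alone.

The conditions hold for some nonlinear closures, but they are restrictive. They exclude the chi-square cascade, and every maximum-entropy closure of Section 5 when the dynamics is nonlinear. For Gaussian closures of deterministic quadratic systems, the failure at second order gives a computable bound on the error in the whole distribution. We have not treated *Ansätze* with memory, or observables other than the moment variables.
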